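\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\dur}{\mathfrak{d}}
\newcommand{\Prob}{\mathbf{Pr}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\thit}{t_{\mathrm{hit}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\e}{\mathrm{e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Counting the Vertices That a Random Walk Misses\\
in a Growing Network, One Round at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A network that keeps gaining vertices may never be covered by a random walk.
Kijima, Shimizu and Shiraga proved that the walk nevertheless misses only a
constant number of vertices in expectation, provided that the time between two
arrivals exceeds the hitting time by a constant factor. They also gave bounds
for faster growth when the walk is lazy and reversible. This paper presents
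short, self-contained proofs of their main theorem and of these companion
bounds. The proofs use no eigenvalues, no Chernoff bound and no meeting time
lemma. Every constant is kept or improved, and the bound for rapidly mixing
walks no longer requires laziness.
\end{abstract}

\section{Introduction}
Many networks grow while they are being explored. A random walk on such a
network has a moving goal, since new vertices arrive while it is still looking
for the old ones. It is then natural to count the vertices that the walk has not
yet seen, rather than to wait for it to see them all.

Kijima, Shimizu and Shiraga~\cite{KSS20} bounded the expectation of this count
in terms of the hitting times of the successive graphs. Their main theorem
applies to every walk on every growing graph. Three companion theorems allow
faster growth under further assumptions, and these carry most of the technical
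weight. The four proofs use seven lemmas and several quoted results on
reversible chains. We derive all four theorems from three lemmas, each of which
is proved in a few lines.

\subsection{Model and quantities}
\paragraph{Example: coupons.}
Suppose that in round $i$ an $i$-th type of coupon appears, and a collector then
draws $i$ uniformly random coupons. The round adds one type to the list of
missing types, and each type on the list stays there with probability
$(1-1/i)^i\le 1/\e$. The expected length $u_i$ of the list thus satisfies
$u_i\le (u_{i-1}+1)/\e$, so it never exceeds $1/(\e-1)$. This recurrence is used
in \cite[Section~2]{KSS20} for complete graphs. As an inequality, it holds for
every growing graph.

\paragraph{Growing graphs.}
Let $G^{(i)}=(V^{(i)},E^{(i)})$, $i\ge1$, be connected simple graphs with
$V^{(i)}=\{v_1,\dots,v_i\}$, where $G^{(i)}$ arises from $G^{(i-1)}$ by adding
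$v_i$ and some edges at $v_i$. Let $P^{(i)}$ be the transition matrix of a walk
on $G^{(i)}$, and let $\dur(i)$ be a positive integer. The walker starts at
$v_1$. In \emph{round} $i$ it makes $\dur(i)$ steps according to $P^{(i)}$,
starting where the previous round ended. As in \cite{KSS20}, this process is
called a \emph{random walk on a growing graph} (RWoGG). Let $U(n)$ be the number
of vertices of $V^{(n)}$ that are not visited in rounds $1,\dots,n$. Note that
$U(1)=0$.

\paragraph{Terminology.}
For a chain $(X_t)_{t\ge0}$ with transition matrix $P$ on a finite set $V$, let
$\tau_v=\min\{t\ge0:X_t=v\}$ and $\thit=\max_{x,v}\E_x[\tau_v]$. A subscript on
$\E$ or $\Prob$ gives the initial vertex or distribution. Our hypotheses make
$\thit$ finite in every round in which we use it. Then $P$ is irreducible, and
has a unique stationary distribution $\pi>0$. The mixing time $\tmix$ is the
least $t\ge1$ such that every row of $P^t$ is within total variation distance
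$1/4$ of $\pi$. We call $P$ \emph{lazy} if $P(x,x)\ge1/2$ for all $x$, and
\emph{reversible} if $\pi(x)P(x,y)=\pi(y)P(y,x)$ for all $x,y$. The \emph{lazy
simple} walk stays put with probability $1/2$ and otherwise moves to a uniform
neighbor. We write $\pi^{(i)}$, $\thit(i)$ and $\tmix(i)$ for the quantities
belonging to $P^{(i)}$.

\subsection{Our results}
Theorems~\ref{thm:main}--\ref{thm:sym} contain Theorems~1.2--1.5 of
\cite{KSS20}, in that order.

\paragraph{The main theorem {\rm (Section~\ref{sec:long})}.}
The first result assumes nothing about the structure of the walk.

\begin{theorem}\label{thm:main}
Every RWoGG has the following properties.
\begin{enumerate}
\item[(1)] Let $C>1$. If $\dur(i)\ge C\thit(i)$ for $1<i\le n$, then
$\E[U(n)]\le 1/(C-1)$.
\item[(2)] If $\dur(i)/\thit(i)\to\infty$, then $\E[U(n)]\to0$.
\end{enumerate}
\end{theorem}

The original proof follows each vertex through all rounds after its arrival, and
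sums over the positions of the walker at the ends of these rounds. We keep its
use of Markov's inequality, but apply it to the whole unvisited set during a
single round.

\paragraph{Rapidly mixing walks {\rm (Section~\ref{sec:mix})}.}
In the next three theorems, $C>0$ and $\gamma\in[0,1]$ are arbitrary.

\begin{theorem}\label{thm:mix}
Let every $P^{(i)}$ be reversible. If $\thit(i)/\tmix(i)\ge i^\gamma/C$ and
$\dur(i)\ge 3C\thit(i)/i^\gamma$ for $1<i\le n$, then
$\E[U(n)]\le 4n^\gamma/C+3$.
\end{theorem}

The bound in \cite{KSS20} is $8n^\gamma/C+32$ and assumes laziness. Its proof
uses the meeting time lemma of Oliveira and Peres~\cite{OP19} and a Chernoff
bound. We use instead the fact that, for a stationary chain, the mean waiting
time for a vertex is the same at time $0$ as at time $t$.

\paragraph{Simple or symmetric walks {\rm (Section~\ref{sec:slow})}.}
The last two results allow rounds much shorter than the mixing time.

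\begin{theorem}\label{thm:simple}
Let every $P^{(i)}$ be the lazy simple walk, and let $L>0$ satisfy
$|E^{(i)}|/|E^{(i-1)}|\le1+L/i$ for $2<i\le n$. If
$\dur(i)\ge\bigl(\frac{C}{i^\gamma}+\frac{L+1}{2i}\bigr)\thit(i)$ for
$1<i\le n$, then $\E[U(n)]\le\sqrt{L+1}\,n^\gamma/C$.
\end{theorem}

\begin{theorem}\label{thm:sym}
Let every $P^{(i)}$ be a lazy symmetric matrix. If
$\dur(i)\ge\bigl(\frac{C}{i^\gamma}+\frac2i\bigr)\thit(i)$ for $1<i\le n$, then
$\E[U(n)]\le\sqrt3\,n^\gamma/C$.
\end{theorem}

The original proof pairs the forward distribution of the walker with a backward
survival function. It estimates them in four lemmas, which rest on quoted bounds
for the second eigenvalue and for the Dirichlet eigenvalue. We keep its weighted
$\ell_2$ norm and its way of comparing consecutive rounds. However, we follow
just one vector forward in time, and one elementary inequality controls this
vector both before and after the target vertex arrives.

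\subsection{Related works}
\paragraph{Walks on dynamic graphs.}
Cooper and Frieze~\cite{CF03} studied the proportion of unvisited vertices in
web graphs that grow at a constant rate. The model above is from \cite{KSS20}.
Its journal version~\cite{KSS26} adds an application to preferential attachment;
our numbering and our comparisons of proofs refer to the arXiv text only. For a
fixed vertex set and changing edges, see Avin, Kouck\'y and Lotker~\cite{AKL18},
Sauerwald and Zanetti~\cite{SZ19}, and Shimizu and Shiraga~\cite{SS21}. The last
of these bounds hitting times through Dirichlet eigenvalues when the stationary
distribution is fixed. Moumeni~\cite{Mou24} gives $\ell_2$ merging estimates
when the invariant measures increase with time.

\paragraph{Hitting estimates on static graphs.}
Two of our lemmas concern a single chain, and we make no claim of priority for
them. Lemma~\ref{lem:stationary} is a relative of the usual estimates of a
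hitting probability by the expected number of returns; see, e.g., \cite{RSS20}.
Lemma~\ref{lem:form} puts the two eigenvalue bounds mentioned above
\cite[Section~3.6.5 and Chapter~4]{AF02} into one statement. In its proof, the
use of positive semidefiniteness to handle vectors with different zeros comes
from Oliveira and Peres~\cite[Section~4]{OP19}. The weighting by a positive
function is the classical device of Schur's test and Barta's
inequality~\cite{Bar37}. Inequality~\eqref{eq:minor} is
standard~\cite{AF02,LP17} and is also used in \cite{KSS20}. All of these are
proved below.

\section{Upper Bound Analysis}
\subsection{Upper bound for long rounds}\label{sec:long}
This section proves Theorem~\ref{thm:main}. Write $u_i=\E[U(i)]$, and let
\[
q_i=\max_{x,v\in V^{(i)}}\Prob_x[\tau_v>\dur(i)],
\]
where the probability refers to the static chain $P^{(i)}$.

\begin{lemma}\label{lem:round}
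We have $u_i\le q_i(u_{i-1}+1)$ for $i>1$. In particular, if $0<\epsilon\le1$
and $q_i\le1-\epsilon$ for $1<i\le n$, then $u_n\le1/\epsilon-1$.
\end{lemma}
\begin{proof}
Condition on the first $i-1$ rounds. This fixes the position of the walker and
the $U(i-1)+1$ unvisited vertices of $V^{(i)}$. By the Markov property, each of
them is missed in round $i$ with probability at most $q_i$. Taking expectations
gives the first claim. The second follows by induction from $u_1=0$, because
$u_{i-1}+1\le1/\epsilon$ implies $u_i\le(1-\epsilon)/\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Markov's inequality gives $q_i\le\thit(i)/\dur(i)$. For (1), take
$\epsilon=1-1/C$ in Lemma~\ref{lem:round}. For (2), we have $q_i\to0$, so there
is $m\ge1$ with $q_i\le1/2$ for $i>m$. Since $u_m\le m$ and $(m+1)/2\le m$, the
recurrence gives $u_i\le m$ for all $i\ge m$. Hence $u_n\le(m+1)q_n$ for $n>m$,
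and this tends to $0$.
\end{proof}

\subsection{Upper bound for rapidly mixing walks}\label{sec:mix}
We obtain Theorem~\ref{thm:mix} from the next statement, which strengthens
\cite[Theorem~3.2]{KSS20}.

\begin{theorem}\label{thm:mixgen}
Let every $P^{(i)}$ be reversible, and let $N>0$. If
$\dur(i)\ge\thit(i)/N+2\tmix(i)$ for $1<i\le n$, then $\E[U(n)]\le4N+3$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
Put $N=n^\gamma/C$. Both $\thit(i)/N$ and $\tmix(i)$ are at most
$C\thit(i)/i^\gamma\le\dur(i)/3$, so Theorem~\ref{thm:mixgen} applies.
\end{proof}

Markov's inequality says nothing about a round shorter than $\thit$. From a
stationary start, the following lemma takes its place.

\begin{lemma}\label{lem:stationary}
For every irreducible chain, vertex $v$ and integer $t\ge1$, we have
$\Prob_\pi[\tau_v\le t]\ge t/(t+\thit)$.
\end{lemma}
\begin{proof}
Let $\sigma=\min\{s\ge0:X_{t+s}=v\}$. By stationarity, $\sigma$ and $\tau_v$
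have the same finite mean. The difference $\tau_v-\sigma$ equals $t$ if
$\tau_v>t$, and is at least $-\sigma$ otherwise. Given $X_0,\dots,X_t$, the mean
of $\sigma$ is at most $\thit$. Therefore
\[
0=\E_\pi[\tau_v-\sigma]\ge t\,\Prob_\pi[\tau_v>t]-\thit\,\Prob_\pi[\tau_v\le t],
\]
which rearranges to the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixgen}]
Fix $1<i\le n$, drop the index $i$, and put $s=\tmix$. Given $x$ and $y$, let
$w(z)=\min\{P^s(x,z),P^s(y,z)\}$. Two rows of $P^s$ are within total variation
distance $1/2$, so $\sum_z w(z)\ge1/2$. By reversibility and the
Cauchy--Schwarz inequality,
\begin{equation}\label{eq:minor}
\frac{P^{2s}(x,y)}{\pi(y)}=\sum_z\frac{P^s(x,z)P^s(y,z)}{\pi(z)}
\ge\sum_z\frac{w(z)^2}{\pi(z)}\ge\frac14 .
\end{equation}
After $2s$ steps, the round has $t=\dur-2s\ge\thit/N$ steps left. By
\eqref{eq:minor} and Lemma~\ref{lem:stationary},
\[
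\Prob_x[\tau_v\le\dur]\ge\sum_yP^{2s}(x,y)\,\Prob_y[\tau_v\le t]
\ge\frac14\,\Prob_\pi[\tau_v\le t]\ge\frac1{4(N+1)}
\]
for all $x$ and $v$. Now take $\epsilon=1/(4N+4)$ in Lemma~\ref{lem:round}.
\end{proof}

\subsection{Upper bounds for simple or symmetric walks}\label{sec:slow}
Following \cite{KSS20}, we measure the change of the stationary distribution by
\[
r_i=\max_{x\in V^{(i-1)}}\frac{\pi^{(i-1)}(x)}{\pi^{(i)}(x)}\qquad(i>1).
\]
With $L=\max_{1<i\le n}i(r_i-1)$, the next statement is
\cite[Theorem~3.6]{KSS20}.

\begin{theorem}\label{thm:slow}
Let every $P^{(i)}$ be lazy and reversible, and let $L,N>0$. If
\[
r_i\le1+\frac Li\quad\text{and}\quad
\dur(i)\ge\Bigl(\frac1N+\frac{r_i-1}{2}+\frac1{2i}\Bigr)\thit(i)
\qquad\text{for }1<i\le n,
\]
then $\E[U(n)]\le N\sqrt{L+1}$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:simple} and~\ref{thm:sym}]
Assume $n\ge2$ and put $N=n^\gamma/C$, so that $C/i^\gamma\ge1/N$ for $i\le n$.
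For a symmetric walk, $\pi^{(i)}$ is uniform and $r_i=i/(i-1)\le1+2/i$. Thus
Theorem~\ref{thm:slow} applies with $L=2$.

For the lazy simple walk and $i\ge2$, $\pi^{(i)}(x)$ is the degree of $x$
divided by $2|E^{(i)}|$. Degrees never decrease, so
$r_i\le|E^{(i)}|/|E^{(i-1)}|\le1+L/i$ for $2<i\le n$. If $n\ge3$, then
$|E^{(3)}|/|E^{(2)}|\ge2$ forces $L\ge3$. Hence also $r_2=2\le1+L/2$, and
Theorem~\ref{thm:slow} applies. If $n=2$, then $\thit(2)=2$ and
$\E[U(2)]=2^{-\dur(2)}\le1/\dur(2)\le N$.
\end{proof}

For row vectors $\mu,\xi\in\mathbb R^V$, define
\[
\langle\mu,\xi\rangle=\sum_{x\in V}\frac{\mu(x)\xi(x)}{\pi(x)},\qquad
\|\mu\|=\langle\mu,\mu\rangle^{1/2}.
\]
Since $\|\pi\|=1$, we have $\sum_x\mu(x)=\langle\mu,\pi\rangle\le\|\mu\|$, and
$\|\nu-\pi\|^2=\|\nu\|^2-1$ for a probability vector $\nu$. Call $\mu$
\emph{two-sided} if $\min_x\mu(x)\le0\le\max_x\mu(x)$.

\begin{lemma}\label{lem:form}
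Let $P$ be irreducible, lazy and reversible, with $|V|\ge2$, and put
$\theta=1-1/\thit$. Then $\langle\mu P,\xi\rangle\le\theta\|\mu\|\|\xi\|$ for
all two-sided $\mu$ and $\xi$.
\end{lemma}

We apply the lemma to two kinds of step $\mu\mapsto\mu'$:
\begin{enumerate}
\item[(a)] $\mu$ has sum zero, and $\mu'=\mu P$;
\item[(b)] $\mu(v)=0$, and $\mu'$ is $\mu P$ with its entry at $v$ set to zero.
\end{enumerate}
In each case $\mu'$ inherits the property of $\mu$. So both vectors are
two-sided, and the step can be repeated. Moreover
$\|\mu'\|^2=\langle\mu P,\mu'\rangle$, so the lemma gives
\begin{equation}\label{eq:step}
\|\mu'\|\le\theta\|\mu\|.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
Let $\|\cdot\|_i$ be the norm given by $\pi^{(i)}$. We extend vectors on
$V^{(i-1)}$ by zero at $v_i$, so that $\|\mu\|_i^2\le r_i\|\mu\|_{i-1}^2$. By
\eqref{eq:step}, making $\dur(i)$ steps of either kind with $P^{(i)}$ multiplies
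$\|\mu\|_i^2$ by at most $\rho_i=\exp(-2\dur(i)/\thit(i))$. The hypothesis and
$r_i\le\e^{r_i-1}$ give
\begin{equation}\label{eq:round}
r_i\rho_i\le\e^{-2/N-1/i}.
\end{equation}

Let $\nu_i$ be the distribution of the walker at the end of round $i$. We show
by induction that $\|\nu_i\|_i^2\le L+1$ for $i\le n$, starting from
$\|\nu_1\|_1=1$. Steps of kind (a) take $\nu_{i-1}-\pi^{(i)}$ to
$\nu_i-\pi^{(i)}$. Since $1-1/r_i\le r_i-1\le L/i$,
\[
\|\nu_i\|_i^2-1\le\rho_i\bigl(r_i(L+1)-1\bigr)
=r_i\rho_i\Bigl(L+1-\frac1{r_i}\Bigr)\le\e^{-1/i}\Bigl(1+\frac1i\Bigr)L\le L .
\]

Now fix $2\le k\le n$. Continue from $\nu_{k-1}$ through rounds $k,\dots,n$ by
steps of kind (b) with $v=v_k$. These steps discard exactly the trajectories
that visit $v_k$. By \eqref{eq:round}, the final vector $\mu$ satisfies
\[
\Prob[v_k\text{ is unvisited after round }n]=\sum_x\mu(x)\le\|\mu\|_n
\le\sqrt{L+1}\;\e^{-(n-k+1)/N}.
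\]
Sum over $k$, and use $\sum_{j\ge1}\e^{-j/N}=1/(\e^{1/N}-1)\le N$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:form}]
With $f=\mu/\pi$ and $g=\xi/\pi$, write
\[
B(\mu,\xi)=\langle\mu P,\xi\rangle=\sum_{x,y}\pi(x)P(x,y)f(x)g(y).
\]
The nonnegative matrix $(\pi(x)P(x,y))_{x,y}$ is symmetric by reversibility and
diagonally dominant by laziness. Hence $B$ is positive semidefinite. By the
Cauchy--Schwarz inequality for $B$, it suffices to prove
$B(\mu,\mu)\le\theta\|\mu\|^2$ for two-sided $\mu$. The positive and negative
parts of $\mu$ satisfy $B(\mu,\mu)\le B(\mu_+,\mu_+)+B(\mu_-,\mu_-)$ and
$\|\mu\|^2=\|\mu_+\|^2+\|\mu_-\|^2$, and each of them has a zero entry. So we
may assume that $\mu(v)=0$ for some $v$.

Let $h(x)=\E_x[\tau_v]$. For $x\ne v$ we have $1\le h(x)\le\thit$, and
conditioning on the first step gives $\sum_{y\ne v}P(x,y)h(y)=h(x)-1$. For
$x,y\ne v$, use
$2f(x)f(y)\le f(x)^2\frac{h(y)}{h(x)}+f(y)^2\frac{h(x)}{h(y)}$. By symmetry,
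\[
B(\mu,\mu)\le\sum_{x,y\ne v}\pi(x)P(x,y)f(x)^2\frac{h(y)}{h(x)}
=\sum_{x\ne v}\pi(x)f(x)^2\Bigl(1-\frac1{h(x)}\Bigr)\le\theta\|\mu\|^2 .
\qedhere
\]
\end{proof}

\section{Concluding Remarks}
We have recovered all the general upper bounds of \cite{KSS20}, and with them
the applications to expanders, lollipop graphs and Metropolis walks. The exact
asymptotics for complete graphs and the lower bound for paths in that paper
concern particular families, and are not reproved here. Laziness entered our
arguments only once, to make the form $B$ positive semidefinite. We do not know
whether Theorem~\ref{thm:slow} holds without laziness with the same constant.

\begin{thebibliography}{99}
\bibitem{AF02} D.~Aldous and J.~A. Fill.
\emph{Reversible Markov Chains and Random Walks on Graphs}.
Unfinished monograph, 2002.

\bibitem{AKL18} C.~Avin, M.~Kouck\'y and Z.~Lotker.
Cover time and mixing time of random walks on dynamic graphs.
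\emph{Random Structures \& Algorithms}, 52(4), 2018.

\bibitem{Bar37} J.~Barta.
Sur la vibration fondamentale d'une membrane.
\emph{C. R. Acad. Sci. Paris}, 204:472--473, 1937.

\bibitem{CF03} C.~Cooper and A.~Frieze.
Crawling on simple models of web graphs.
\emph{Internet Mathematics}, 1(1):57--90, 2003.

\bibitem{KSS20} S.~Kijima, N.~Shimizu and T.~Shiraga.
How many vertices does a random walk miss in a network with moderately
increasing the number of vertices?
arXiv:2008.10837, 2020. Also in \emph{Proc. SODA 2021}, 106--122.

\bibitem{KSS26} S.~Kijima, N.~Shimizu and T.~Shiraga.
How many vertices does a random walk miss in a network with a moderately
increasing number of vertices?
\emph{Mathematics of Operations Research}, 51(1):783--805, 2026.

\bibitem{LP17} D.~A. Levin and Y.~Peres.
\emph{Markov Chains and Mixing Times}, second edition. AMS, 2017.

\bibitem{Mou24} N.~A. Moumeni.
Quantitative merging for time-inhomogeneous Markov chains in non-decreasing
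environments via functional inequalities. arXiv:2404.11432, 2024.

\bibitem{OP19} R.~I. Oliveira and Y.~Peres.
Random walks on graphs: new bounds on hitting, meeting, coalescing and
returning. In \emph{Proc. ANALCO 2019}. arXiv:1807.06858.

\bibitem{RSS20} N.~Rivera, T.~Sauerwald and J.~Sylvester.
Multiple random walks on graphs: mixing few to cover many.
arXiv:2011.07893, 2020.

\bibitem{SZ19} T.~Sauerwald and L.~Zanetti.
Random walks on dynamic graphs: mixing times, hitting times, and return
probabilities. arXiv:1903.01342, 2019.

\bibitem{SS21} N.~Shimizu and T.~Shiraga.
Reversible random walks on dynamic graphs. arXiv:2102.08002, 2021.
\end{thebibliography}

\end{document}
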